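\documentclass{amsart}
\usepackage{amssymb}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\newenvironment{rmk}{\par\medskip\noindent\textit{Remark.}}{\par\medskip}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\os}{\operatorname{os}}

\title{On the Isomorphism Types of Spaces of Baire-1 Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is proved that the Banach space $SD(K)$ of strong $D$-functions on a
compact metric space $K$ determines the topological dimension of $K$. In fact,
if $SD(K)$ is isomorphic to a complemented subspace of $SD(L)$, then $K$ is a
countable union of compact sets which embed in $L$. It is shown that, by
contrast, the spaces $D(K)$ and $D(L)$ of differences of bounded
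semi-continuous functions are isomorphic exactly when $C(K)$ and $C(L)$ are.
Complete isomorphic classifications are also given for $B_{1/4}(K)$, for all
the small Baire classes $B_1^\xi(K)$, and for the bounded Baire-1 functions on
Polish spaces.
\end{abstract}
\maketitle

\section*{1. Introduction}

In what follows, $K$ and $L$ are infinite compact metric spaces and $X$ is a
separable metric space. Scalars are real, operators are bounded and linear, and
$\cong$ denotes isomorphism of Banach spaces. We write $B_1(X)$ for the bounded
functions of the first Baire class, with the sup-norm, and $D(X)$ for the
differences of bounded semi-continuous functions. The latter is a Banach
algebra under
\[
\|f\|_D=\inf\{\|u+v\|_\infty: f=u-v,\ u,v\ge0\text{ lower semi-continuous}\}.
\]
Equivalently, $\|f\|_D$ is the infimum of $\|\sum|\varphi_j|\,\|_\infty$ over
all series of continuous functions $\varphi_j$ with point-wise sum $f$.

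Several subclasses of $B_1(K)$ have been used to detect the structure of Banach
spaces. The class $D(K)$ underlies Rosenthal's $c_0$-theorem \cite{R1}. Haydon,
Odell and Rosenthal \cite{HOR} related spreading models to $B_{1/2}(K)$, the
uniform closure of $D(K)$, and to $B_{1/4}(K)$, the space of uniform limits of
$D$-bounded sequences, normed by the infimum of the bounds. Kechris and Louveau
\cite{KL} defined the small Baire classes $B_1^\xi(K)$, $1\le\xi<\omega_1$, as
follows. Starting from $K$, repeatedly delete all relatively open sets on which
the range of $f$ has diameter less than $\ep$. A bounded $f$ is in $B_1^\xi(K)$
if, for each $\ep>0$, nothing is left after $\omega^\xi$ steps. These classes
carry the sup-norm. Finally, Chaatit, Mascioni and Rosenthal \cite{CMR}
introduced the following class, which was studied further in \cite{R2}.

\begin{stmt}{Definition 1}
$SD(X)$, the space of strong $D$-functions, is the closure in $D(X)$ of the
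simple $D$-functions.
\end{stmt}

We thus have a scale of Banach spaces, with contractive inclusions,
\begin{equation}\label{scale}
SD\subset D\subset B_{1/4}\subset B_{1/2}=B_1^1\subset B_1^2\subset\cdots
\subset B_1^\xi\subset\cdots\subset B_1 .
\end{equation}
We ask how much of $K$ is retained by the Banach space structure of each term.

For continuous functions the answer is classical. If $A$ is a scattered space,
the rank of $x\in A$ is the last $\alpha$ with $x$ in the derived set
$A^{(\alpha)}$, and $\hgt A$ is the supremum of the ranks.

\begin{stmt}{Definition 2}
For countable $K$, $\sigma(K)$ is the ordinal $\sigma$ with
$\omega^\sigma\le\hgt K<\omega^{\sigma+1}$. For uncountable $K$,
$\sigma(K)=\omega_1$.
\end{stmt}

By the theorems of Bessaga--Pe\l czy\'nski \cite{BP} and Milutin (see
\cite{P}), $C(K)\cong C(L)$ if and only if $\sigma(K)=\sigma(L)$. In
particular the isomorphism type of $C(K)$ does not determine the dimension of
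$K$. Our first main result shows that $SD(K)$ is much more rigid.

\begin{stmt}{Theorem 1.1}
Suppose $SD(K)$ is isomorphic to a complemented subspace of $SD(L)$. Then $K$
is a countable union of compact sets, each homeomorphic to a subset of $L$.
\end{stmt}

\begin{stmt}{Corollary 1.2}
If $SD(K)\cong SD(L)$, then $\dim K=\dim L$. For infinite compact polyhedra the
converse holds as well.
\end{stmt}

So the Cantor set $\Delta$, the cubes $[0,1]^n$ and the Hilbert cube have
mutually non-isomorphic spaces of strong $D$-functions. Related conclusions are
known under stronger hypotheses on the map. Isometries of the spaces $B_1$ lead
to piecewise homeomorphisms, by work of Jayne \cite{J} and Jayne and Rogers
\cite{JR}. Linear homeomorphisms between spaces of continuous functions in the
point-wise topology preserve dimension, by a theorem of Pestov \cite{Pe}. In 1.1
the operators have arbitrary norms, and no point-wise continuity is assumed.

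We next compare different terms of \eqref{scale}.

\begin{stmt}{Theorem 1.3}
Let $K$ be uncountable, and let $F$ strictly precede $E$ in \eqref{scale}. Then
there is no one-to-one operator from $E(K)$ into $F(L)$.
\end{stmt}

Our second main result is a classification. If $\omega^a$ is the smallest power
of $\omega$ in the Cantor normal form of $\xi\ge1$, put $\tau(\xi)=\omega^a$.
Thus $\tau(\xi)=1$ for successor ordinals.

\begin{stmt}{Theorem 1.4}
{\rm(a)} Let $E$ be $D$, $B_{1/4}$ or $B_{1/2}$. Then $E(K)\cong E(L)$ if and
only if $C(K)\cong C(L)$. This also holds for $E=SD$ when $K$ and $L$ are
countable.

{\rm(b)} Let $1\le\xi,\eta<\omega_1$. Then $B_1^\xi(K)\cong B_1^\eta(L)$ if and
only if either $\sigma(K)<\xi$ and $\sigma(L)<\eta$ (in which case both spaces
are $\ell_\infty$), or
\[
\xi=\eta\le\min\{\sigma(K),\sigma(L)\}\quad\text{and}\quad
\sigma(K)+\tau(\xi)=\sigma(L)+\tau(\xi).
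\]
\end{stmt}

For countable $K$, both $B_1(K)$ and $C(K)^{**}$ are just $\ell_\infty$. By (a),
the intermediate spaces nevertheless recover the isomorphism type of $C(K)$. At
limit levels there are additional isomorphisms. For instance, the spaces
$B_1^\omega(K)$ with $\sigma(K)=\omega+n$, $n<\omega$, are all isomorphic.

The isomorphic study of the full Baire classes goes back to Dashiell \cite{D},
who compared different classes over one space. The method of 1.1 settles how
the first class depends on the underlying Polish space.

\begin{stmt}{Theorem 1.5}
Let $X$ be an infinite Polish space. Then $B_1(X)$ is isomorphic to
$\ell_\infty$, $B_1(\Delta)$ or $B_1(\N^\N)$, according as $X$ is countable,
uncountable and $\sigma$-compact, or not $\sigma$-compact. These three spaces
are mutually non-isomorphic.
\end{stmt}

The proof of 1.1 plays two results of \cite{CMR} against each other. Let
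$\operatorname{osc}f$ be the upper semi-continuous envelope of
$x\mapsto\limsup_{y\to x}|f(y)-f(x)|$. Put $\os_0=X$, let $\os_{j+1}$ be the
set of points of $\os_j$ where $\operatorname{osc}(f|\os_j)\ge\ep$, and let
$i(f,\ep)=\sup\{j:\os_j\ne\emptyset\}$. Theorems 1.2 and 1.4(a) of \cite{CMR}
state:
\begin{itemize}
\item[(A)] If $f$ is bounded and $\sup_{\ep>0} i(f,\ep)<\infty$, then
$f\in SD(X)$.
\item[(B)] If $f\in SD(X)$, then $\ep\, i(f,\ep)\to0$ as $\ep\to0$.
\end{itemize}
Milutin's isomorphisms are built by averaging over diffuse measures. We show
that an operator which behaves in this way sends some function satisfying (A)
to one violating (B). An isomorphism must therefore link individual points of
$K$ to points of $L$, and we then show that this link is piecewise a
homeomorphism. By 1.4(a), the condition in 1.1 is not sufficient. We do not
obtain a classification of $SD(K)$ for all uncountable $K$.

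\section*{Section 2.}

We first collect some tools. The following notion is a convenient form of the
oscillation index.

\begin{stmt}{Definition 3}
Let $f:X\to\R$ and $\ep\ge0$. An ordinal-valued function $r$ on $X$ is an
$\ep$-gauge for $f$ if for each $x$, every $y$ sufficiently near $x$ satisfies
either $r(y)<r(x)$, or $r(y)=r(x)$ and $|f(y)-f(x)|\le\ep$. It is a
stratification for $f$ if it is an $\ep$-gauge for all $\ep>0$.
\end{stmt}

A bounded $f$ belongs to $B_1^\xi(K)$ if and only if for each $\ep>0$ it has an
$\ep$-gauge $r$ with $\sup r<\omega^\xi$. Indeed, the step at which a point is
deleted is a gauge, and it attains its maximum by compactness. Conversely, if
$r$ is an $\ep$-gauge, the set left after $\alpha$ steps of deletion with
parameter $3\ep$ lies in $\{r\ge\alpha\}$. We use this criterion to define
$B_1^\xi(X)$ for non-compact $X$.

A stratification $r$ satisfies $\os_j\subset\{r\ge j\}$. So by (A), \emph{a
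bounded function with a stratification bounded by an integer is in $SD$}. Each
simple $D$-function is a linear combination of indicators of disjoint locally
closed sets \cite[Proposition 2.2]{CMR}. By part (a) of the next lemma it has a
$0$-gauge bounded by an integer. That part is a form of the sum estimates in
\cite{KL} and \cite{CMR}; $\oplus$ denotes the natural sum of ordinals.

\begin{stmt}{Lemma 2.1}
{\rm(a)} If $r$ is an $\ep$-gauge for $f$ and $r'$ an $\ep'$-gauge for $f'$,
then $r\oplus r'$ is an $(\ep+\ep')$-gauge for $f+f'$.

{\rm(b)} Let $q:X\to[0,\theta]$ be ordinal-valued and upper semi-continuous.
Suppose each $x$ has a relative neighborhood in $\{q=q(x)\}$ on which $f$ has
an $\ep$-gauge with values below $\gamma$. Then $f$ has an $\ep$-gauge with
values below $\gamma(\theta+1)$.

Both assertions also hold for stratifications.
\end{stmt}

\begin{proof}
Part (a) holds because $\oplus$ is strictly increasing in each variable. In
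(b), take the neighborhoods relatively open. The point-wise minimum $r$ of the
local gauges is then an $\ep$-gauge on each level set of $q$, and $\gamma q+r$
is an $\ep$-gauge on $X$. Neither construction depends on $\ep$.
\end{proof}

Every class $E$ in \eqref{scale} has the following properties. For $SD$, $D$
and $B_{1/4}$ they follow from the definitions and
\cite[Lemmas 2.3 and 2.4]{CMR}. For $B_1^\xi$ they follow from Lemma 2.1, and
for $B_1$ they are classical.
\begin{itemize}
\item[(E1)] Composition with a continuous map, and in particular restriction,
is contractive. So is multiplication by a continuous $\varphi$ with
$|\varphi|\le1$.
\item[(E2)] Extension by zero from a locally closed set has norm at most $2$.
\item[(E3)] For a finite clopen partition of $X$, $\|f\|_E$ is the maximum of
the norms of the restrictions of $f$ to the pieces.
\end{itemize}
Thus $\|f\|_E\le2\|f\|_\infty$ for finitely supported $f$. Writing $\chi_x$ for
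$\chi_{\{x\}}$, we get
\begin{equation}\label{sum}
\sum_{x\in X}|t(\chi_x)|\le2\|t\|\quad\text{for all }t\in E(X)^*.
\end{equation}
On a scattered space the rank is a stratification for every function. Hence
$SD(X)=\ell_\infty(X)$ if $\hgt X<\omega$, and $B_1^\xi(X)=\ell_\infty(X)$ if
$\hgt X<\omega^\xi$.

Say that a bounded $w\ge0$ \emph{controls} $f$ if
\[
\liminf_{y\to x}\bigl(w(y)-|f(y)-f(x)|\bigr)\ge w(x)\quad\text{for all }x
\]
(compare \cite[\S3]{R1}). This means that $w+f$ and $w-f$ are lower
semi-continuous. If $\|f\|_D<\lambda$, then some $w\le\lambda$ controls $f$,
namely $u+v$ in the definition of the norm. Conversely, if $w$ controls a
bounded $f$, the functions $\frac12(w+\|f\|_\infty\pm f)$ show that
\begin{equation}\label{control}
\|f\|_D\le\|w\|_\infty+\|f\|_\infty .
\end{equation}

The next lemma is the almost disjoint argument familiar from Whitley's proof
\cite{W} of Phillips' theorem.

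\begin{stmt}{Lemma 2.2}
Let $t\in E(X)^*$ and $N\subset X$. Let $(C_a)$ be a family of closed sets
whose pairwise intersections are finite subsets of $N$. Then for all but
countably many $a$,
\begin{equation}\label{normal}
t(f)=\sum_{x\in N}f(x)t(\chi_x)\quad\text{for all $f\in E(X)$ supported on }C_a.
\end{equation}
\end{stmt}

\begin{proof}
The difference $t'$ of the two sides is a bounded functional on $E(X)$, and it
kills $\chi_x$ for $x\in N$. Let $a_1,\dots,a_n$ be distinct, and let $f_i$ be
supported on $C_{a_i}$ with $\|f_i\|\le1$. Let $J$ be the union of the pairwise
intersections of the $C_{a_i}$. The sets $C_{a_i}\setminus J$ form a clopen
partition of a locally closed set, so $\|\sum\pm f_i\chi_{X\setminus J}\|\le2$.
Hence $\sum|t'(f_i)|\le2\|t'\|$, which gives the result.
\end{proof}

\begin{rmk}
We shall use 2.2 as follows. Suppose a recursion selects the points of a closed
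set, and offers infinitely many choices at each step after the first. Run it
along the dyadic tree, never using a point twice. The branches give uncountably
many outcomes with finite pairwise intersections. Given countably many
functionals, some outcome therefore satisfies \eqref{normal} for all of them,
with $N=X$. We refer to this as \emph{branching}.
\end{rmk}

For each countable $\alpha\ge1$, fix a tree on $\{0,1,2,\dots\}$ with root $0$,
in which each $k\ge1$ has a parent $p(k)<k$ and each $k$ has an ordinal
\emph{order} $o(k)$. We require that $o(0)=\alpha$, that $o(k)<o(p(k))$, and
that each $k$ have infinitely many children of every order less than $o(k)$.
An \emph{$\alpha$-array} is a sequence $(x_k)$ of distinct points of a metric
space with $\operatorname{dist}(x_k,x_{p(k)})<2^{-k}$ for $k\ge1$. We apply the
words child and order to the points $x_k$ as well.

\begin{stmt}{Lemma 2.3}
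Let $Y_k$ be non-empty compact sets in a metric space, with $Y_k$ in the
$2^{-k}$-neighborhood of $Y_{p(k)}$ for $k\ge1$. Then $Z=\bigcup Y_k$ is
compact. If all $Y_k$ are finite, then $\hgt Z\le\alpha$. The points of an
$\alpha$-array form a compact set of height $\alpha$.
\end{stmt}

\begin{proof}
Let $Z_k$ be the union of the $Y_j$ over $k$ and its descendants. If $p(j)=k$,
then $Z_j$ lies within $2^{1-j}$ of $Y_k$. So outside any neighborhood of
$Y_k$, only finitely many of these $Z_j$ appear. By induction on $o(k)$, $Z_k$
is compact, and in the finite case $Z_k^{(o(k))}\subset Y_k$. In an array, the
same induction shows that $x_k$ has rank at least $o(k)$.
\end{proof}

The last two preliminary results are topological variants of Rosenthal's
disjointification lemma \cite{R0}.

\begin{stmt}{Lemma 2.4}
Let $S=\{x_k\}$ be an $\alpha$-array, $U$ an operator on $\ell_\infty(S)$, and
$d(x)=U\chi_x(x)$. There are $f\in\ell_\infty(S)$ and distinct $x_k'\in S$ such
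that $x_0'=x_0$ and, for $k\ge1$, $x_k'$ is a child of $x'_{p(k)}$ of order
$o(k)$ with
\begin{equation}\label{jump}
|Uf(x_k')-Uf(x'_{p(k)})|\ge|d(x_k')|-2^{-k}.
\end{equation}
If $|d|\ge c>0$ off $x_0$, every $c/2$-gauge $r$ for $Uf$ has
$r(x_0)\ge\alpha$.
\end{stmt}

\begin{proof}
By \eqref{sum}, at step $k$ there are infinitely many choices of $x_k'$ with
$\sum_{j<k}|U\chi_{x_k'}(x_j')|\le2^{-k-1}$. By branching, with $S$ taken
discrete, we may also arrange that
$Uf(x_k')=\sum_jf(x_j')U\chi_{x_j'}(x_k')$ for all $k$ and all $f$ supported on
$\{x_j'\}$. If also $|f|\le1$, the difference in \eqref{jump} is within
$2^{-k}$ of $a_k+f(x_k')d(x_k')$, where $a_k$ depends only on the values
$f(x_j')$, $j<k$. Choose $f(x_k')=\pm1$ recursively so that these two terms do
not have opposite signs. This gives \eqref{jump}. The children of $x_k'$
converge to it, so under the last hypothesis induction on $o(k)$ gives
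$r(x_k')\ge o(k)$.
\end{proof}

\begin{stmt}{Lemma 2.5}
Let $\Gamma$ be an uncountable separable metric space, and let
$a:\Gamma\times\Gamma\to[0,\infty)$ satisfy $\sup_x\sum_{x'}a(x,x')<\infty$.
There is a set $\Gamma_0=\{u_1,u_2,\dots\}\subset\Gamma$ without isolated
points such that $\sum_{m\ne n}a(u_n,u_m)\le2^{-n}$ for all $n$.
\end{stmt}

\begin{proof}
After deleting a countable set, $\Gamma$ has a base $(V_n)$ of uncountable
sets. Let $\mathcal U_n$ be an ultrafilter on $V_n$ containing its co-countable
subsets. The function $x'\mapsto\lim_{x,\,\mathcal U_n}a(x,x')$ is summable, so
all these functions vanish off one countable set $N$. Choose recursively new
points $u_n\in V_n\setminus N$ with $a(u_m,u_n)=0$ for $m<n$ and
$\sum_{m<n}a(u_n,u_m)\le2^{-n}$. This is possible because the admissible points
form a member of $\mathcal U_n$.
\end{proof}

\section*{Section 3.}

We now prepare the proof of Theorem 1.1.

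\begin{stmt}{Lemma 3.1}
Every $g\in SD(L)$ lies in the closed linear span of the functions $\chi_W$,
where $W$ is locally closed and $\inf_W|g|>0$.
\end{stmt}

\begin{proof}
If $w$ controls $g$ and $\psi$ is $\lambda$-Lipschitz, then $\lambda w$
controls $\psi\circ g$. Since $SD(L)$ is a closed algebra, \eqref{control} and
polynomial approximation give $\varphi\circ g\in SD(L)$ for all $C^1$ functions
$\varphi$.

Let $\ep>0$. Choose a simple $D$-function $h$ and a function $w\le\ep$
controlling $g-h$. Let $r\le n$ be a $0$-gauge for $h$, with $n$ an integer.
For $b>0$, take a $C^1$ function $\varphi$ with $\varphi(t)=t$ on $[-b,b]$,
$|\varphi|\le2b$ and $|\varphi'|\le1$. Checking the two alternatives in
Definition 3, we see that $w+4b(n-r)$ controls $\varphi\circ g$. So
$\|\varphi\circ g\|_D<2\ep$ for small $b$.

Now choose a simple $D$-function $h'$ with $|g-h'|<b/4$, and put
$B=\{|h'|>b/2\}$. Then $|g|>b/4$ on $B$, and $g-\varphi\circ g$ vanishes off
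$B$. Since $\chi_B$ is a simple $D$-function, $g-\varphi\circ g$ is a $D$-limit
of simple $D$-functions supported on $B$. These lie in the stated span.
\end{proof}

\begin{stmt}{Lemma 3.2}
Let $T:SD(K)\to D(L)$ be an operator and $c>0$. There is an integer $n$ with
the following property. Let $J\subset K$ be finite. For $x\in J$, let
$s_x\in C(L)$ and let $W_x\subset\{|T\chi_x|\ge c\}$ be locally closed. Then
$\sum_{x\in J}s_x\chi_{W_x}$ has a stratification bounded by $n$.
\end{stmt}

\begin{proof}
Put $g_x=T\chi_x$ and fix $\lambda>2\|T\|$. Each of the sums
$\sum_{x\in J}\pm g_x$ is controlled by a function bounded by $\lambda$. Let
$w$ be the average of these controlling functions over all choices of signs.
The average of $|\sum\pm a_x|$ is at least $\max|a_x|$, so
\[
\liminf_{y\to y_0}\Bigl(w(y)-\max_{x\in J}|g_x(y)-g_x(y_0)|\Bigr)\ge w(y_0)
\quad\text{for all }y_0\in L.
\]
The function $q=\lfloor4(\lambda-w)/c\rfloor$ is upper semi-continuous. If $y$
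is near $y_0$ and $q(y)=q(y_0)$, then $|g_x(y)-g_x(y_0)|<c/2$ for all $x\in J$.
So $y\in W_x$ forces $|g_x(y_0)|>c/2$, and by \eqref{sum} this holds for at
most $2\lambda/c$ points $x$.

Thus, locally on each level set of $q$, our sum has at most $2\lambda/c$ terms.
Each term has the stratification equal to $0$ off $\overline{W_x}$, to $1$ on
$W_x$, and to $2$ on $\overline{W_x}\setminus W_x$. Lemma 2.1 now gives a bound
depending only on $\lambda/c$.
\end{proof}

The following result is the main step. It is here that $SD$ differs from the
other classes.

\begin{stmt}{Proposition 3.3}
Let $T:SD(K)\to SD(L)$ and $R:SD(L)\to SD(K)$ be operators with $RT=I$. For all
but countably many $x\in K$ there is a $y\in L$ with $T\chi_x(y)\ne0$ and
$R\chi_y(x)\ne0$.
\end{stmt}

\begin{proof}
Suppose this fails for all $x$ in an uncountable set $\Gamma$. Let
$x\in\Gamma$. Since $RT\chi_x(x)=1$, Lemma 3.1 gives a locally closed $W_x$
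with $\inf_{W_x}|T\chi_x|>0$ and $R\chi_{W_x}(x)\ne0$. Define a non-zero
measure $\nu_x$ on $L$ by
\[
\nu_x(s)=R(s\chi_{W_x})(x)\quad\text{for }s\in C(L),
\]
and put $\mu_x=|\nu_x|$. Then $\|\mu_x\|\le2\|R\|$. We have $R\chi_y(x)=0$ for
$y\in W_x$, so deleting a point from $W_x$ does not change $\nu_x$.

Shrinking $\Gamma$, we may therefore assume that for some $c>0$,
$|T\chi_x|\ge c$ on $W_x$ for all $x\in\Gamma$, and that one of the following
holds:
\begin{itemize}
\item[(i)] each $\mu_x$ has an atom $z_x\notin W_x$ of mass greater than $2c$;
\item[(ii)] each $\mu_x$ is non-atomic, with total mass greater than $2c$.
\end{itemize}
Enlarge the metric of $\Gamma$, keeping it separable, so that $x\mapsto\mu_x$
is weak*-continuous and, in case (i), $x\mapsto z_x$ is continuous.

By \eqref{sum}, no point lies in more than $2\|T\|/c$ of the sets $W_x$. So
Lemma 2.5 applies to $a(x,x')=\mu_x(W_{x'})$ and gives a set $\Gamma_0$. For
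$x\in\Gamma_0$ put
\[
B_x=L\setminus\bigcup\{W_{x'}:x'\in\Gamma_0,\ x'\ne x\}.
\]
The numbers $\mu_x(L\setminus B_x)$ tend to $0$ as $x$ runs through $\Gamma_0$.
Discarding finitely many points, we assume that they are all less than $c$.

We use the tree of order $\omega$. For $k\ge1$ put $c_k=c/(n+1)$ if $k$ equals,
or descends from, a child of the root of order $n$. We shall choose an
$\omega$-array $(x_k)$ in $\Gamma_0$, non-empty compact sets
$Z_k\subset B_{x_k}$, and for $k\ge1$ functions $s_k\in C(L)$ with $|s_k|\le1$.
With $N_k$ the open $2^{-k}$-neighborhood of $Z_{p(k)}$, we require that
\begin{equation}\label{req}
Z_k\subset N_k,\qquad
s_k=0\text{ on }(L\setminus N_k)\cup(Z_k\cap W_{x_k}),\qquad
\nu_{x_k}(s_k)>c_k .
\end{equation}

In case (i), let $Z_k=\{z_{x_k}\}$. This lies in $B_{x_k}$, because its mass
exceeds $c$. Choose $x_k$ so near $x_{p(k)}$ that $Z_k\subset N_k$. Then
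$\mu_{x_k}(N_k)>c$, so $s_k$ exists.

In case (ii), start with any $x_0$ and a compact $Z_0\subset B_{x_0}$ with
$\mu_{x_0}(Z_0)>c$. For $k\ge1$ we maintain the condition
$\mu_{x_k}(Z_k)>o(k)c_k$. At step $k$ we then have
$\mu_{x_{p(k)}}(N_k)>(o(k)+1)c_k$. The function $x\mapsto\mu_x(N_k)$ is lower
semi-continuous, so we may choose a new point $x_k$ near $x_{p(k)}$ with
\[
\mu_{x_k}(N_k\cap B_{x_k})>(o(k)+1)c_k .
\]
As $\mu_{x_k}$ is non-atomic, there is a compact $Z_k\subset N_k\cap B_{x_k}$
with $\mu_{x_k}(Z_k)>o(k)c_k$ and $\mu_{x_k}(N_k\setminus Z_k)>c_k$. Choose
$s_k$ supported in $N_k\setminus Z_k$. This completes the construction.

By Lemma 2.3, $Z=\bigcup Z_k$ is compact. The function $s_k\chi_{W_{x_k}}$
vanishes on $Z_k$ by \eqref{req}, and on every other $Z_j$ because
$Z_j\subset B_{x_j}$. It also vanishes outside the $2^{-k}$-neighborhood of
$Z$. Let $S=\{x_k\}$, and for $f\in\ell_\infty(S)$ put
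\[
Gf=\sum_{k\ge1}f(x_k)s_k\chi_{W_{x_k}} .
\]
This function is bounded by $2\|T\|\,\|f\|_\infty/c$, vanishes on $Z$, and is
locally a finite sum off $Z$. By Lemma 3.2, and Lemma 2.1(b) with $q=\chi_Z$,
it has a stratification bounded by an integer. Hence $Gf\in SD(L)$ by (A), and
$G:\ell_\infty(S)\to SD(L)$ is bounded by the closed graph theorem.

Apply Lemma 2.4 to $Uf=(RGf)|S$, for which $d(x_k)=\nu_{x_k}(s_k)>c_k$. We
obtain $g=RGf\in SD(K)$ and points $x_k'$ satisfying \eqref{jump}. Fix $n$, put
$\ep=c/(n+1)$, and let $k$ range over a child of the root of order $n$ and its
descendants. By \eqref{jump} and induction on $j$, the set $\os_j$ for $g$ and
$\ep$ contains $x_k'$ whenever $o(k)\ge j$. Thus
$\ep\,i(g,\ep)\ge cn/(n+1)$. Since $n$ is arbitrary, this contradicts (B).
\end{proof}

To pass from points to compact sets we use a construction of Hurewicz type
(compare \cite[\S21]{Ke}).

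\begin{stmt}{Proposition 3.4}
Let $T:SD(K)\to B_1(L)$ be an operator and $c>0$. Let $\Gamma\subset K\times L$
be non-empty, with $|T\chi_x(y)|\ge c$ for $(x,y)\in\Gamma$. Suppose every
non-empty relatively open subset of $\Gamma$ has uncountable projection on $K$.
Then one such subset $V$ has the following two properties, the closure being
taken in $K\times L$: the projection of $\overline V$ into $L$ is one-to-one,
and $T\chi_x$ is not the zero function for any $(x,y)\in\overline V$.
\end{stmt}

\begin{proof}
Suppose not, and put $\ep=c/12$. We choose disjoint finite sets
$\Phi_k\subset K$ and \emph{marked points} $(x_k,y_k)$, $(x_k',z_k)$ in
$\overline\Gamma$, with $x_k,x_k'\in\Phi_k$. Each step $k\ge1$ has an earlier
marked point as its \emph{target}, and each marked point is the target
infinitely often. The positive numbers $\delta_k\to0$ used below will be
specified at the end.

At step $k$, let $h=\sum_{j<k}T\chi_{\Phi_j}$. By \eqref{sum} there is a finite
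$J\subset K$, containing all points of $K$ chosen so far, such that
\begin{equation}\label{tail}
\sum_{x\notin J}|T\chi_x(y)|<2^{-k}\ep\quad\text{for }y\in\{y_j,z_j:j<k\}.
\end{equation}
The set $J\times L$ is nowhere dense in $\overline\Gamma$, and the Baire-1
function $(x,y)\mapsto h(y)$ has a dense set of continuity points in
$\overline\Gamma$. So there is a non-empty relatively open $V\subset\Gamma$
such that $\overline V$ misses $J\times L$, lies within $\delta_k$ of the
target if $k\ge1$, and $h$ varies by less than $\ep$ on $\overline V$.

By assumption, $\overline V$ contains either a point $(x^1,z_k)$ with
$T\chi_{x^1}=0$, or two distinct points $(x^1,z_k)$ and $(x^2,z_k)$. By
\eqref{sum} we may choose $(x_k,y_k)\in V$ with $x_k$ different from the $x^i$
and $T\chi_{x_k}(z_k)=0$. Put
\[
d=T\chi_{x_k}(y_k),\qquad b_i=T\chi_{x^i}(y_k)-T\chi_{x^i}(z_k).
\]
In the first case $d=d+b_1$. In the second,
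$d=(d+b_1)+(d+b_2)-(d+b_1+b_2)$. Since $|d|\ge c$, we can form $\Phi_k$ from
$x_k$ and one or both of the $x^i$ so that
\[
|T\chi_{\Phi_k}(y_k)-T\chi_{\Phi_k}(z_k)|\ge c/3 .
\]
Let $x_k'$ be one of the $x^i$ in $\Phi_k$. This completes step $k$.

Let $\Phi=\bigcup\Phi_k$, $Y=\{y_k,z_k:k\ge0\}$ and
$g=\sum_{x\in\Phi}T\chi_x$ point-wise. By \eqref{tail} and the choice of $V$,
\[
|g(y_k)-g(z_k)|\ge c/3-3\ep=\ep\quad\text{for all }k.
\]
Every open set meeting $Y$ contains a pair $y_k,z_k$. So a function agreeing
with $g$ on $Y$ has no point of continuity relative to $\overline Y$, and is
not Baire-1. We reach a contradiction by arranging that
$T\chi_{\overline\Phi}=g$ on $Y$.

To do so, run the construction along the dyadic tree, one node at a time,
letting $J$ contain the points chosen at all previous nodes. Let $N_m$ be the
union of the finite sets chosen at the first $m$ nodes, and $N=\bigcup N_m$. At
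the $(m+1)$-st node take the number $\delta$ to be at most half its previous
value, and at most a fifth of the least distance between points of $N_m$. For
each outcome $\Phi$, every point of $\overline\Phi$ is then within $2\delta$ of
$\Phi\cap N_m$, as one sees by following targets backwards. Letting
$m\to\infty$, we find that $\overline\Phi\cap N=\Phi$, and that for different
outcomes $\overline\Phi\cap\overline{\Phi'}$ is the finite set $\Phi\cap\Phi'$.
Now apply Lemma 2.2 to the functionals $f\mapsto Tf(y)$, for the countably many
$y\in L$ marked anywhere in the tree. This gives the required outcome.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Choose $T$ and $R$ as in Proposition 3.3. Let $\J$ be the $\sigma$-ideal
generated by the compact subsets of $K$ which embed in $L$, and suppose
$K\notin\J$. Countable sets are in $\J$. So by 3.3 there are $c>0$ and a
function $x\mapsto y(x)$, defined on a set not in $\J$, with
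\[
|T\chi_x(y(x))|\ge c\quad\text{and}\quad|R\chi_{y(x)}(x)|\ge c .
\]
Remove from its graph all relatively open sets whose projection on $K$ is in
$\J$; countably many of them have the same union. The remainder $\Gamma$ is
non-empty, and each of its non-empty relatively open subsets has projection on
$K$ outside $\J$. By \eqref{sum} the function $y(x)$ is finite-to-one, so the
projections on $L$ are uncountable too.

Apply Proposition 3.4 to $T$ and $\Gamma$, obtaining $V$. Apply it again to $R$
and $V$, with the coordinates interchanged, obtaining $V'\subset V$. Both
projections are one-to-one on the compact set $\overline{V'}$. Its projection
on $K$ therefore embeds in $L$ and so belongs to $\J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary 1.2]
The first assertion follows from 1.1 and the countable sum theorem for
dimension. For the second, split $\R$ into $\mathbb Z$ and
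$\R\setminus\mathbb Z$ and take products. This divides $\R^m$, $m\ge1$, into
finitely many locally closed sets homeomorphic to spaces $\N\times\R^j$,
$j\le m$, with every such $j$ occurring. Each $SD(\N\times\R^j)$ is isomorphic
to its square, and $SD(\N)=\ell_\infty$ absorbs finite-dimensional summands.
Dividing a polyhedron $K$ of dimension $n\ge1$ into open simplices and using
(E1), (E2), we get $SD(K)\cong\bigoplus_{j\le n}SD(\N\times\R^j)$.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Let $T:E(K)\to F(L)$ be one-to-one. For $x\in K$ choose $y(x)$ with
$d(x)=T\chi_x(y(x))\ne0$. Let $\Gamma$ be $K$ with a larger separable metric
making $y$ and $d$ continuous. Apply Lemma 2.5 to
$a(x,x')=|T\chi_{x'}(y(x))|$. Given $\alpha$, branching yields an
$\alpha$-array $S\subset\Gamma_0$ on which \eqref{normal} holds for the
functionals $f\mapsto Tf(y(x))$, $x\in\Gamma_0$. The two topologies agree on
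the compact set $S$. For $f\in E(S)$, extended by zero, we get
\[
(Tf)\circ y=d\cdot f+e\ \text{ on }S,\quad\text{with }e\in c_0(S)\subset SD(S).
\]
By (E1), $f\in F(S)$. Every countable compact space embeds in such an $S$, so
$E$ and $F$ coincide on all countable compact spaces.

But each inclusion in \eqref{scale} is proper on some countable compact space.
For the first this is \cite[Proposition 1.5]{CMR}, and for the next two it is
\cite[Proposition 5.3]{HOR}. For $B_1^\xi\subset B_1^{\xi+1}$, use Lemma 2.4
with $U=I$ and $\alpha=\omega^\xi$.
\end{proof}

\section*{Section 4.}

We pass to Theorem 1.4, and first construct the isomorphisms. Let $B$ be the
unit ball of $C(K)^*$ in the weak*-topology. For $f\in B_1(K)$ and $\mu\in B$,
put $\hat f(\mu)=\int f\,d\mu$.

\begin{stmt}{Lemma 4.1}
Let $E$ be $D$, $B_{1/4}$ or $B_1^\xi$. Then $f\mapsto\hat f$ maps $E(K)$
contractively into $E(B)$.
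\end{stmt}

\begin{proof}
For $D$, integrate a series of continuous functions term by term. The cases of
$B_{1/4}$ and $B_1^1$ follow by uniform approximation. We proceed by induction
on $\xi$.

On each level set of an $\ep$-gauge, $f$ is within $\ep$ of a continuous
function \cite[Lemma 2.5]{CMR}. So we may assume that $|f|\le1$ and that $f$
has a stratification $r$ with $\sup r<\omega^\xi$. This settles limit $\xi$.

Let $\xi=a+1$ with $a\ge1$. Then $f$ is a finite sum of functions $g=f\chi_W$,
where $W=\{\omega^ai\le r<\omega^a(i+1)\}$. Such a set is relatively closed in
the open set $U=\{r<\omega^a(i+1)\}$. If $\psi$ is continuous with compact
support in $U$, then $r$ attains its maximum on
$W\cap\operatorname{supp}\psi$. Hence $\psi g\in B_1^a(K)$, and so
$\widehat{\psi g}\in B_1^a(B)$.

The function $q(\mu)=\lfloor(1-|\mu|(U))/\ep\rfloor$ is upper semi-continuous
on $B$. Given $\mu_0$, choose $\psi$ as above with $0\le\psi\le1$ and
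$\int\psi\,d|\mu_0|>|\mu_0|(U)-\ep$. For $\mu$ near $\mu_0$ with
$q(\mu)=q(\mu_0)$, lower semi-continuity of $\mu\mapsto\int\psi\,d|\mu|$ gives
\[
|\hat g(\mu)-\widehat{\psi g}(\mu)|\le\int_U(1-\psi)\,d|\mu|<2\ep .
\]
Thus $\hat g$ has a $5\ep$-gauge below $\omega^a$ locally on each level set of
$q$. By Lemma 2.1(b), $\hat g\in B_1^{a+1}(B)$.
\end{proof}

We say that $B_1^\xi$ has \emph{level} $\xi$, and that $SD$, $D$ and $B_{1/4}$
have level $1$.

\begin{stmt}{Proposition 4.2}
Let $E$ have level $\xi$, and put $\tau=\tau(\xi)$.

{\rm(a)} If $E\ne SD$ and $C(K)\cong C(L)$, then $E(K)\cong E(L)$.

{\rm(b)} If $1\le\zeta<\omega_1$ and $\sigma(K),\sigma(L)$ lie in
$[\zeta,\zeta+\tau)$, then $E(K)\cong E(L)$.
\end{stmt}

\begin{proof}
(a) An operator $U:C(K)\to C(L)$ extends to $B_1(K)$ by
$Uf(y)=\int f\,d(U^*\delta_y)$. By 4.1 and (E1), the extension maps $E(K)$
boundedly into $E(L)$. It preserves bounded point-wise limits, so inverse
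operators have inverse extensions.

(b) Put $\delta=\omega^\zeta$. For some $\theta<\omega^\tau$, $K$ is the union
of the locally compact sets $K_i=K^{(\delta i)}\setminus K^{(\delta(i+1))}$,
$i\le\theta$. Let $K^+$ be the one-point compactification of their topological
sum. Its $\delta$-th derived set is $\{\infty\}$, so $K^+$ is homeomorphic to
$[0,\omega^\delta]$ by the Mazurkiewicz--Sierpi\'nski theorem.

We claim that $f\in E(K)$ if and only if $f$, extended by $0$ at $\infty$, is
in $E(K^+)$. If $\theta$ is finite, this follows from (E1) and (E2). Otherwise
$E=B_1^\xi$. Either membership then implies that for each $\ep>0$, all the
$f|K_i$ have $\ep$-gauges below one $\gamma<\omega^\xi$. This condition in turn
implies both memberships by Lemma 2.1(b), with $q=\chi_\infty$ on $K^+$, and
with $q=i$ on $K_i$ for $K$. Here $\gamma(\theta+1)<\omega^\xi$, because
$a+b<\xi$ whenever $a<\xi$ and $b<\tau$.

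By the closed graph theorem, $E(K)$ is isomorphic to the space of functions in
$E([0,\omega^\delta])$ vanishing at $\omega^\delta$. So is $E(L)$.
\end{proof}

From here through Proposition 4.7, $K$ and $L$ are countable. For $\zeta\ge1$
let
\[
\I_\zeta=\{A\subset K:\hgt A<\omega^\zeta\},
\]
derived sets of $A$ being computed in $A$. Part (a) of the next lemma goes back
to Telg\'arsky \cite{T}.

\begin{stmt}{Lemma 4.3}
{\rm(a)} $\I_\zeta$ is closed under finite unions.

{\rm(b)} Let $\alpha$ be a sum of $n$ powers of $\omega$, let
$x\in A^{(\alpha)}$, and let $A$ be divided into finitely many pieces. Then
$x\in H^{(\alpha)}$ for some union $H$ of at most $n+1$ pieces.
\end{stmt}

\begin{proof}
(a) Let $\rho_A(x)$ be the least $\gamma$ with
$x\notin\overline{A^{(\gamma)}}$. For $y\ne x$ near $x$ we have
$\rho_A(y)\le\rho_A(x)$, with strict inequality if $x\in A$. Hence rank in
$A\cup A'$ is bounded by $\rho_A\oplus\rho_{A'}$, and so by
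$(\hgt A+1)\oplus(\hgt A'+1)$.

(b) The case $n=0$ is trivial. Let $\alpha=\gamma+\omega^\zeta$, with $\gamma$
a sum of $n-1$ powers. By induction, $A^{(\gamma)}$ is covered by the finitely
many sets $H^{(\gamma)}$, where $H$ is a union of at most $n$ pieces. If
$\zeta=0$, then $x$ is a cluster point of one of these sets. If $\zeta\ge1$,
then by (a) one of them meets every neighborhood of $x$ in a set outside
$\I_\zeta$. In either case, add to that $H$ the piece containing $x$.
\end{proof}

\begin{stmt}{Lemma 4.4}
Let $A\subset K$ with $A^{(\alpha)}\ne\emptyset$, $\alpha\ge1$, and let
$(\mu_x)_{x\in A}$ be a bounded family of positive measures on $L$. Let
$O\subset L$ be clopen with $\inf_x\mu_x(O)>c>0$. Then there are $S\subset A$
with $S^{(\alpha)}\ne\emptyset$, and a compact $Z\subset O$ with
$\hgt Z\le\alpha$, such that $\mu_x(Z)>c$ for all $x\in S$.
\end{stmt}

\begin{proof}
Put $A(U,b)=\{x\in A:\mu_x(U)\ge b\}$. For $Y\subset L$ finite, call $(x,Y)$
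\emph{$\gamma$-good} if there is a $b>c$ with $x\in A(U,b)^{(\gamma)}$ for all
open $U\supset Y$. This implies $\mu_x(Y)>c$.

We claim that if $U$ is clopen, $b>c$ and $x\in A(U,b)^{(\gamma)}$, then
$(x,Y)$ is $\gamma$-good for some $Y\subset U$. Let $\Omega$ be the
weak*-closure of $\{\mu_{x'}:x'\in A(U,b)\}$, a compact metric space. Apply
Lemma 4.3(b) to the inverse images of finer and finer finite partitions of
$\Omega$. The number of pieces needed stays bounded. By compactness there is
therefore a finite $\Phi\subset\Omega$ such that
$x\in\{x'\in A(U,b):\mu_{x'}\in\mathcal O\}^{(\gamma)}$ for every neighborhood
$\mathcal O$ of $\Phi$. Each $\lambda\in\Phi$ has $\lambda(U)\ge b$. Take
$c<b'<b$ and a finite $Y\subset U$ with $\lambda(Y)>b'$ for all
$\lambda\in\Phi$. For open $U'\supset Y$, the set
$\{\lambda\in\Omega:\lambda(U')>b'\}$ is a neighborhood of $\Phi$. This proves
the claim.

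Now start with an $\alpha$-good pair $(x_0,Y_0)$ with $Y_0\subset O$. At step
$k$, let $U\subset O$ be a clopen neighborhood of $Y_{p(k)}$ lying within
$2^{-k}$ of it. For a suitable $b>c$, the set $A(U,b)^{(o(k))}$ clusters at
$x_{p(k)}$. Choose from it a new point $x_k$ within $2^{-k}$ of $x_{p(k)}$, and
then $Y_k\subset U$ with $(x_k,Y_k)$ $o(k)$-good. By Lemma 2.3, $S=\{x_k\}$ and
$Z=\bigcup Y_k$ are as required.
\end{proof}

We also need a uniform boundedness principle. For $F=B_1^\eta$ and
$\theta<\omega^\eta$, let $M(\theta,\ep)$ consist of the bounded functions on
$L$ with an $\ep$-gauge bounded by $\theta$. For $F=SD$ and $\theta<\omega$,
let it consist of the functions at $D$-distance less than $\ep$ from a bounded
function with a $0$-gauge bounded by $\theta$. Since $L$ is countable, these
are analytic subsets of $\R^L$. They are balanced, they increase with $\theta$
and $\ep$, and for fixed $\ep$ they cover $F(L)$. By Lemma 2.1(a),
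\begin{equation}\label{add}
M(\theta,\ep)+M(\theta',\ep')\subset M(\theta\oplus\theta',\ep+\ep').
\end{equation}

\begin{stmt}{Lemma 4.5}
Let $F$ be $SD$ or $B_1^\eta$, let $T:SD(K)\to F(L)$ be an operator, and let
$\ep>0$. There is a $\theta$ with $Tf\in M(\theta,\ep)$ for all finitely
supported $f$ with $|f|\le1$.
\end{stmt}

\begin{proof}
Call $V\subset K$ \emph{$\ep$-tame} if this holds for the functions $f$
supported on $V$. By \eqref{add}, finite sets are $\ep$-tame for all $\ep$, and
the union of an $\ep$-tame and an $\ep'$-tame set is $(\ep+\ep')$-tame. It
suffices to show that for every $\ep$, every point has an $\ep$-tame
neighborhood. Indeed, we may then give the $k$-th point of $K$ a
$2^{-k}\ep$-tame neighborhood and take a finite subcover.

Suppose $x$ has no $\ep$-tame neighborhood. Let $(\theta_n)$ be increasing and
cofinal among the admissible $\theta$. We may choose functions $f_n$ with
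$|f_n|\le1$, having disjoint finite supports which tend to $x$, such that
$Tf_n\notin M(\theta_n,\ep/2)$. The supports lie in a compact set of height
$1$, so $u(a)=T(\sum a_nf_n)$ defines an operator from $\ell_\infty$ into
$F(L)$. By Lemma 2.2 there is an infinite $I\subset\N$ such that
$u(a)=\sum a_nTf_n$ point-wise on $L$ for all $a$ supported on $I$. Thus
$u:\{0,1\}^I\to\R^L$ is continuous.

The countably many sets $u^{-1}M(\theta,\ep/4)$ have the Baire property and
cover $\{0,1\}^I$. So one of them is comeager in a basic open set. For each
large $n\in I$ it then contains two points which differ only in coordinate $n$.
By \eqref{add}, $Tf_n\in M(\theta\oplus\theta,\ep/2)$ for these $n$, a
contradiction.
\end{proof}

Now let $F$ have level $\eta$, and let $T:SD(K)\to F(L)$ and
$R:F(L)\to B_1^\xi(K)$ be operators. Define a bounded family of measures on $L$
by
\[
\nu_x(s)=R(s\,T\chi_x)(x)\quad\text{for }x\in K,\ s\in C(L).
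\]

\begin{stmt}{Proposition 4.6}
If $Z\subset L$ is compact, $\hgt Z<\omega^\eta$ and $c>0$, then
$A=\{x:|\nu_x|(Z)>c\}$ belongs to $\I_\xi$.
\end{stmt}

\begin{proof}
Otherwise, starting from a point $x_0$ in
$\bigcap_{\gamma<\omega^\xi}\overline{A^{(\gamma)}}$, we find an
$\omega^\xi$-array $S=\{x_k\}$ with $x_k\in A^{(o(k))}$ for $k\ge1$. Divide
$L\setminus Z$ into clopen subsets $W_1,W_2,\dots$ of $L$, possibly empty, with
diameters tending to $0$.

For $k\ge1$ choose a locally constant $s_k$ with $|s_k|\le1$ and
$\int_Zs_k\,d\nu_{x_k}>c$. Replace it by $0$ on a sufficiently long initial
segment of the $W_j$. Then $s_k$ is constant on every $W_j$, vanishes on $W_j$
for $j\le k$, and satisfies $\nu_{x_k}(s_k)>c$. For $f\in\ell_\infty(S)$ put
\[
Gf=\sum_{k\ge1}f(x_k)s_kT\chi_{x_k}\quad\text{point-wise}.
\]
This function is bounded by \eqref{sum}, so $\chi_ZGf\in F(L)$ by the
hypothesis on $Z$.

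Let $|f|\le1$. On $W_j$, $Gf$ agrees with $Tf_j$ for a finitely supported $f_j$
with $|f_j|\le1$. We deduce that $\chi_{L\setminus Z}Gf\in F(L)$. For $F=D$ we
use \cite[Lemma 2.12]{CMR}: a function supported on a disjoint union of open
sets has $D$-norm at most the supremum of its $D$-norms on these sets. For
$B_{1/4}$, apply this to uniform approximants of the $Tf_j$. For $B_1^\eta$,
use Lemmas 4.5 and 2.1(b). For $SD$, Lemma 4.5 gives functions $h_j$ with
$\|Tf_j-h_j\|_D<\ep$ and with $0$-gauges bounded by one integer. Then
$\sum h_j\chi_{W_j}$ is in $SD(L)$ by (A), and its $D$-distance from
$\chi_{L\setminus Z}Gf$ is at most $\ep$.

Thus $G:\ell_\infty(S)\to F(L)$ is an operator, by the closed graph theorem.
Lemma 2.4, applied to $Uf=(RGf)|S$, yields an $f$ with $RGf\notin B_1^\xi(K)$.
This is a contradiction.
\end{proof}

\begin{stmt}{Proposition 4.7}
Suppose $\eta=\xi$. Put $\tau=\tau(\xi)$, and let $\zeta=\xi+\tau\lambda$ for a
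countable ordinal $\lambda$. If $\sigma(L)<\zeta$ and $c>0$, then
$A=\{x:|RT\chi_x(x)|>c\}$ belongs to $\I_\zeta$.
\end{stmt}

\begin{proof}
We use induction on $\lambda$, for all $L$, $T$, $R$ and $c$ at once. For
$\lambda=0$, take $Z=L$ in 4.6. The limit case is immediate. Assume the result
for $\zeta$, let $\zeta\le\sigma(L)<\zeta+\tau$, and suppose
$A\notin\I_{\zeta+\tau}$. Put $\delta=\omega^\zeta$. By 4.2(b) we may assume
that $L=[0,\omega^\delta]$.

Let $O_k=(\omega^{\gamma_k},\omega^\delta]$, where
$1\le\gamma_k\uparrow\delta$. The operator
$f\mapsto R(\chi_{L\setminus O_k}Tf)$ factors through $F(L\setminus O_k)$. So by
the induction hypothesis,
\[
A_k=\{x:|\nu_x(L\setminus O_k)|>c/2\}\in\I_\zeta .
\]
On $A\setminus A_k$ we have $|\nu_x|(O_k)\ge c/2$. Write $\xi=\xi'+\tau$ with
$\xi'<\xi$, and put $\rho=\omega^{\xi'}$.

Enumerate the pairs $(V,i)$, where $i<\omega^\tau$ and $V$ is a set from a
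countable base of $K$ which meets $A^{(\delta(i+1))}$. Every $i<\omega^\tau$
occurs. For the $k$-th pair, $(V\cap A^{(\delta i)})\setminus A_k$ is not in
$\I_\zeta$, by 4.3(a). Since $\rho<\delta$, Lemma 4.4 gives
$S_k\subset V\cap A^{(\delta i)}$ and a compact $Z_k\subset O_k$ with
\[
S_k^{(\rho)}\ne\emptyset,\qquad\hgt Z_k\le\rho,\qquad
|\nu_x|(Z_k)>c/4\ \text{ for }x\in S_k .
\]
The set $Z=\{\omega^\delta\}\cup\bigcup Z_k$ is compact, of height at most
$\rho+1<\omega^\xi$. Hence $S=\bigcup S_k$ belongs to $\I_\xi$, by 4.6.

On the other hand, $S\cap A^{(\delta i)}\subset S^{(\rho i)}$ for all
$i<\omega^\tau$. This is clear for $i=0$ and passes to limits. Suppose it holds
for $i$, and let $x\in S\cap A^{(\delta(i+1))}$. Every neighborhood of $x$
contains some $S_k\subset S^{(\rho i)}$, and so meets $S^{(\rho(i+1))}$. As the
latter set is closed in $S$, it contains $x$. This proves the inclusion. Since
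$S$ meets every $A^{(\delta i)}$, we get
$\hgt S\ge\rho\,\omega^\tau=\omega^\xi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
If $E$ has level $\xi$ and $\sigma(K)<\xi$, then $E(K)=\ell_\infty(K)$. A
countable ordinal $\sigma\ge\xi$ lies in exactly one interval
$[\xi+\tau\lambda,\xi+\tau(\lambda+1))$, where $\tau=\tau(\xi)$, and the right
endpoint of that interval is $\sigma+\tau$. So Proposition 4.2 gives all the
asserted isomorphisms.

For necessity, first note that if $L$ is countable and $T$ is an operator into
$\ell_\infty(L)$, then $T\chi_x\ne0$ for only countably many $x$, by
\eqref{sum}. So in both (a) and (b), isomorphism forces $K$ and $L$ to be both
countable or both uncountable. In the uncountable case, Milutin's theorem and
Theorem 1.3 finish the proof.

Let $K$ and $L$ be countable. Let $T$ be the given isomorphism, restricted to
$SD(K)$, and let $R$ be the inverse of the isomorphism. Then
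$\nu_x(L)=RT\chi_x(x)=1$ for all $x$.

In (b), suppose $\sigma(K)\ge\xi$. Lemma 4.4 gives a compact $Z\subset L$ with
$\hgt Z\le\omega^\xi$ and $\{x:|\nu_x|(Z)>1/2\}\notin\I_\xi$. By 4.6,
$\hgt Z\ge\omega^\eta$. Thus $\eta\le\xi$ and $\sigma(L)\ge\eta$. By symmetry,
either the first alternative in (b) holds, or
$\xi=\eta\le\min\{\sigma(K),\sigma(L)\}$.

It remains to consider, in (a) or (b), one class of level $\xi$ on both sides.
For $\zeta=\xi+\tau\lambda$, Proposition 4.7 shows that $\sigma(L)<\zeta$
implies $K\in\I_\zeta$, that is, $\sigma(K)<\zeta$. The converse holds by
symmetry. So $\sigma(K)$ and $\sigma(L)$ are both below $\xi$, or they lie in
the same one of the above intervals. This proves (b). For $\xi=1$ it says that
$\sigma(K)=\sigma(L)$, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem 1.5]
Every bounded function on a countable metric space is Baire-1. So let $X$ be
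uncountable. Put $Y=\Delta$ if $X$ is $\sigma$-compact, and $Y=\N^\N$
otherwise. Then $X$ contains a closed copy of $Y$; in the second case this is
Hurewicz's theorem \cite[7.10]{Ke}. So $B_1(Y)$ is complemented in $B_1(X)$.

A function is Baire-1 exactly when inverse images of open sets are $F_\sigma$.
Hence a countable partition of a space into closed sets represents $B_1$ as an
$\ell_\infty$-sum. It follows that $B_1(Y)\cong\ell_\infty(B_1(Y))$.

Embed $X$ in the Hilbert cube $Q$. Milutin's lemma \cite{P} gives a continuous
surjection $\pi:\Delta\to Q$ and a weak*-continuous family of probability
measures $\mu_x$ carried by the fibers $\pi^{-1}(x)$. Put $X'=\pi^{-1}(X)$. If
$g$ is bounded and continuous on $X'$, then $x\mapsto\int g\,d\mu_x$ is
continuous on $X$, by the portmanteau theorem. Passing to limits, we see that
$f\mapsto f\circ\pi$ embeds $B_1(X)$ as a complemented subspace of $B_1(X')$.

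The space $X'$ is zero-dimensional and Polish, so it embeds as a closed subset
of $\N^\N$. If $X$ is $\sigma$-compact, then $X'$ is a countable disjoint union
of compact subsets of $\Delta$. In either case $B_1(X')$ is isomorphic to a
complemented subspace of $B_1(Y)$. Pe\l czy\'nski's decomposition method now
gives $B_1(X)\cong B_1(Y)$.

By \eqref{sum}, neither space $B_1(Y)$ is isomorphic to $\ell_\infty$. Finally,
regard $P=\N^\N$ as a subset of $\Delta$, and suppose
$T_0:B_1(P)\to B_1(\Delta)$ is one-to-one. Put $Tf=T_0(f|P)$ for
$f\in SD(\Delta)$. Then $T\chi_x\ne0$ exactly when $x\in P$. Let $\J$ be the
$\sigma$-ideal generated by the compact subsets of $P$, so that $P\notin\J$. As
in the proof of 1.1, we find $c>0$ and a non-empty
$\Gamma\subset P\times\Delta$ on which $|T\chi_x(y)|\ge c$, such that no
non-empty relatively open subset of $\Gamma$ has first projection in $\J$. But
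Proposition 3.4 gives such a subset whose closure projects onto a compact
subset of $P$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{CMR}

\bibitem[BP]{BP} C. Bessaga and A. Pe\l czy\'nski, \emph{Spaces of continuous
functions (IV)}, Studia Math. 19 (1960), 53--62.

\bibitem[CMR]{CMR} F. Chaatit, V. Mascioni and H. Rosenthal, \emph{On functions
of finite Baire index}, J. Funct. Anal. 142 (1996), 277--295. (Results are
numbered as in the 1993 arXiv version.)

\bibitem[D]{D} F. K. Dashiell, Jr., \emph{Isomorphism problems for the Baire
classes}, Pacific J. Math. 52 (1974), 29--43.

\bibitem[HOR]{HOR} R. Haydon, E. Odell and H. Rosenthal, \emph{On certain
classes of Baire-1 functions with applications to Banach space theory}, Lecture
Notes in Math. 1470, Springer, 1991, 1--35.

\bibitem[J]{J} J. E. Jayne, \emph{The space of class $\alpha$ Baire functions},
Bull. Amer. Math. Soc. 80 (1974), 1151--1156.

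\bibitem[JR]{JR} J. E. Jayne and C. A. Rogers, \emph{First level Borel
functions and isomorphisms}, J. Math. Pures Appl. 61 (1982), 177--205.

\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem[KL]{KL} A. S. Kechris and A. Louveau, \emph{A classification of Baire
class 1 functions}, Trans. Amer. Math. Soc. 318 (1990), 209--236.

\bibitem[P]{P} A. Pe\l czy\'nski, \emph{Linear extensions, linear averagings,
and their applications to linear topological classification of spaces of
continuous functions}, Dissertationes Math. 58 (1968).

\bibitem[Pe]{Pe} V. G. Pestov, \emph{The coincidence of the dimensions dim of
$l$-equivalent topological spaces}, Soviet Math. Dokl. 26 (1982), 380--383.

\bibitem[R0]{R0} H. Rosenthal, \emph{On relatively disjoint families of
measures, with some applications to Banach space theory}, Studia Math. 37
(1970), 13--36.

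\bibitem[R1]{R1} H. Rosenthal, \emph{A characterization of Banach spaces
containing $c_0$}, J. Amer. Math. Soc. 7 (1994), 707--748.

\bibitem[R2]{R2} H. Rosenthal, \emph{Differences of bounded semi-continuous
functions, I}, arXiv:math/9406217.

\bibitem[T]{T} R. Telg\'arsky, \emph{Derivatives of Cartesian product and
dispersed spaces}, Colloq. Math. 19 (1968), 59--66.

\bibitem[W]{W} R. Whitley, \emph{Projecting $m$ onto $c_0$}, Amer. Math.
Monthly 73 (1966), 285--286.

\end{thebibliography}
\end{document}
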